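\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{url}
\usepackage[noabbrev,capitalize]{cleveref}

\newtheorem{mythe}{Theorem}[section]
\newtheorem{mydef}[mythe]{Definition}
\newtheorem{mynot}[mythe]{Notation}
\newtheorem{mypro}[mythe]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\res}{{\restriction}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}

\title{Weak forms of global choice are not conservative over their local forms for ZF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find a first order sentence which is provable in ZF with a global choice function for pairs, but not in ZF with the prime ideal theorem, the Kinna--Wagner selection principle, choice from well-orderable sets and dependent choice. Hence the global forms of the prime ideal theorem, the selection principle, the ordering principle and choice from finite sets are not conservative over their local forms, even with full Replacement. The proof constructs a class-length symmetric extension of $L$.
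\end{abstract}

\section{Introduction}

Adding a global choice function to ZFC yields no new theorems in the language $\{\in\}$. Felgner \cite{felgner} published a forcing proof of this, and Gaifman \cite{gaifman} gave a proof by reflection. Both have Replacement and the full Axiom of Choice at their disposal. Answering a question of Enayat and McLarty, Glazer \cite{glazer} showed that Replacement cannot be dropped: the theorem fails for Zermelo set theory.

Here we keep all of ZF and weaken Choice instead. Suppose one has assumed that each set has a linear order, or that each Boolean algebra has a prime ideal. Is it harmless to select these objects once and for all? We consider the following \emph{local} principles:
\begin{enumerate}
\item every family of pairs has a choice function, and likewise for families of nonempty finite, countable, or well-orderable sets (the last is $\mathrm{AC}_{\mathrm{wo}}$);
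\item every set has a linear order;
\item every partial order has a linear extension;
\item every set injects into the power set of an ordinal (the Kinna--Wagner selection principle, KW);
\item every nontrivial Boolean algebra has a prime ideal (BPI).
\end{enumerate}
The \emph{global form} of such a principle has a new function symbol $j$, which may appear in Comprehension and Replacement. It says that $j(x)$ is an element of $x$, a linear order of $x$, a linear extension of $x$, an injection of $x$ into the power set of an ordinal, or a prime ideal of $x$, for every $x$ of the relevant kind. We write $\mathrm{GC}_2$ for global choice for pairs.

The analogue of the classical theorem has been expected. In an informal discussion on FOM \cite{fom}, Enayat suggested that the forcing proof does not need Choice, with KW as his example. The abstract of \cite{gaifman} states that its results extend to various weaker forms of Choice; we have not checked which hypotheses are imposed there, and we use nothing from that part of the paper. We show that the analogue fails for every principle on our list.

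\begin{mythe}\label{main}
There is a sentence $\varphi$ in the language $\{\in\}$ such that $\mathrm{ZF}+\mathrm{GC}_2\vdash\varphi$, but, if $\mathrm{ZF}$ is consistent,
$$\mathrm{ZF}+\mathrm{BPI}+\mathrm{KW}+\mathrm{AC}_{\mathrm{wo}}+\mathrm{DC}\nvdash\varphi.$$
\end{mythe}

Each local principle above follows from $\mathrm{BPI}+\mathrm{KW}+\mathrm{AC}_{\mathrm{wo}}$. Each global form defines a choice function on pairs: apply $j$ to the pair, to its discrete order, or to its power set algebra. So we obtain:

\begin{mythe}\label{all}
Suppose $\mathrm{ZF}$ is consistent, and let $\Phi$ be any of the local principles above. The global form of $\Phi$ is conservative neither over $\mathrm{ZF}+\Phi$ nor over $\mathrm{ZF}+\mathrm{DC}+\Phi$.
\end{mythe}

Choice is equivalent to the assertion that $\mathrm{DC}_\chi$ holds for all $\chi$. No bounded part of this assertion restores conservativity:

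\begin{mythe}\label{model}
Let $M$ be a countable transitive model of $\mathrm{ZFC}+V=L$ with no inaccessible cardinals, and let $\chi$ be an infinite cardinal of $M$. Then $M$ has an extension, with the same ordinals and no new $\chi$-sequences of ordinals, which satisfies
$$\mathrm{ZF}+\mathrm{BPI}+\mathrm{KW}+\mathrm{AC}_{\mathrm{wo}}+\mathrm{DC}_\chi+\neg\varphi.$$
\end{mythe}

Easton found a model of ZFC with no \emph{definable} choice function on pairs (see \cite{eh}), but if such a model is countable, the function can be added to it. No model elementarily equivalent to ours can be so expanded.

Models of BPI and KW without Choice go back to Halpern and L\'evy \cite{hl}. Pincus \cite{pincus1,pincus2} showed how to add dependent choice to such principles; see also \cite{hs}. Our proof of BPI uses the maximal definable ideals of \cite{hl} and the Erd\H{o}s--Rado argument from Harrington's proof of the Halpern--L\"auchli theorem (see \cite{tf}), which Ransom \cite{ransom} has applied to BPI. We obtain KW by separating sets with definable properties, as in \cite{lm}. Our coding is a variant of the almost disjoint coding of \cite{js}.

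After an outline in \S2, we build the model in \S3. In \S4 we define $\varphi$, prove it from $\mathrm{GC}_2$, and refute it in the model. KW and $\mathrm{AC}_{\mathrm{wo}}$ are verified in \S5, and BPI in \S6.

\section{Sketch of the failure of conservativity}

At each $\delta$ in a closed unbounded class $C$, we add a set of \emph{points}, each carrying a label below $\delta$. We also add a well-ordered sequence of partitions of these points into two unmarked halves. Each partition is a pair. One point chooses from all these pairs at once, by taking the half to which it belongs.

There will be essentially no other way to choose. Every choice function $c$ for these pairs can be computed from a small set of points, and any two such sets intersect. This gives $c$ an invariant $\Lambda(c)<\delta$, which records how low a label is needed to compute it.

Every set in the model depends on a \emph{support}, which is a set of points using each level and each label at most $\chi$ times. In the absence of inaccessibles, bounded parts of $C$ carry injective regressive functions. So one support can reach every level below a given ordinal, and such supports yield the local principles. A global choice function for pairs would give a choice function $c_\delta$ at every level. Then $\delta\mapsto\Lambda(c_\delta)$ would be a regressive function on a stationary class whose fibers are all sets, which Replacement forbids.

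To make this a first order statement, we code the points by the cardinals at which Cohen subsets are added. To obtain KW and BPI with infinite supports, we use two devices. Our symmetries move only finitely many levels at a time, and the forcing is closed enough to run through all $2^\chi$ subsets of one level of a support.

\section{Construction of $N$}

We force over a countable model of $\mathrm{ZFC}+V=L$ with no inaccessibles, which exists if ZF is consistent. We call it $L$, and as usual write as though it were transitive. Fix an infinite cardinal $\chi$. Cardinals, cofinalities and successors are those of $L$ unless stated otherwise.

A forcing is \emph{$\zeta$-closed} if descending sequences of length at most $\zeta$ have lower bounds. We use Easton's lemma \cite[Lemma 15.19]{jech}: if $\mathbb A$ is $\zeta^+$-c.c.\ and $\mathbb B$ is $\zeta$-closed, then every $\zeta$-sequence of ordinals added by $\mathbb A\times\mathbb B$ is added by $\mathbb A$. Strings of bits are added pointwise modulo $2$.

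\begin{mynot}\label{levels}
The \emph{levels} are the members of $C=\{\delta>\chi:\delta=\aleph_\delta\}$. For a level $\delta$, which we usually suppress, put
$$\kappa=\delta^{++},\qquad \nu=\kappa^{+\kappa},\qquad \theta=\nu^{+(\omega+1)}.$$
Let $\iota:\delta\times 2^{<\kappa}\to\kappa$ be the $L$-least bijection, and put
$$\mu(\ell,s)=\kappa^{+(2\cdot\iota(\ell,s)+2)}.$$
The \emph{points} of level $\delta$ are the members of $I_\delta=\{\delta\}\times\delta\times\theta$. The \emph{label} $\ell(u)$ of a point $u$ is its second coordinate.
\end{mynot}

The $\mu(\ell,s)$ are distinct regular cardinals between $\kappa$ and $\nu$. The cardinal $\theta$ is regular, exceeds $\beth_\omega(\nu)$, and is below the next level.

\begin{mydef}
A \emph{support} is a set $S\in L$ of points which has at most $\chi$ members on each level and at most $\chi$ members with each label. We write $S_\delta=S\cap I_\delta$.
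\end{mydef}

\begin{mypro}\label{base}
For every $\alpha$, some support meets every level below $\alpha$.
\end{mypro}

\begin{proof}
We recall the folklore construction, by induction on $\alpha\in C$, of an injective regressive function $f$ on $C\cap(\alpha+1)$. The points $(\delta,f(\delta),0)$ then form a support.

Send the least level to $0$. If $\alpha$ has a predecessor $\alpha'$ in $C$, extend the previous function by $f(\alpha)=\alpha'$. Otherwise let $\zeta=\mathrm{cf}(\alpha)<\alpha$. Take a continuous increasing sequence $\langle\alpha_i:i\le\zeta\rangle$ of levels with $\alpha_0>\zeta$ and $\alpha_\zeta=\alpha$, and functions $f_i$ for the $\alpha_i$, $i<\zeta$. Given $\delta$, let $i$ be least with $\delta\le\alpha_i$. Using G\"odel pairing, put $f(\delta)=\langle i,0\rangle$ if $i$ is a limit (so that $\delta=\alpha_i$), and $f(\delta)=\langle i,f_i(\delta)\rangle$ otherwise.
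\end{proof}

\begin{mydef}
A condition $p\in\Q_\delta$ consists of:
\begin{enumerate}
\item a set $J^p\subseteq I_\delta$ of size less than $\kappa$, an ordinal $\eta^p<\kappa$, and strings $d^p_{uv}\in 2^{\eta^p}$ for $u,v\in J^p$, satisfying $d^p_{uv}+d^p_{vw}=d^p_{uw}$;
\item a string $y^p_{uvs}\in 2^{<\mu(\ell(u),s)}$ for each \emph{triple} $(u,v,s)$, where $u\neq v$ are in $I_\delta$ and $s\in 2^{<\kappa}$. For each $\mu$, fewer than $\mu$ of the triples associated with $\mu$ have nonempty strings.
\end{enumerate}
We say $p$ \emph{rules out} $(u,v,s)$ if $u,v\in J^p$ and $s$ is incomparable with $d^p_{uv}$. Put $q\le p$ if $J^q\supseteq J^p$, $\eta^q\ge\eta^p$, each $d^q_{uv}$ extends $d^p_{uv}$, and $y^q_{uvs}$ extends $y^p_{uvs}$ for every triple which $q$ does not rule out.
\end{mydef}

A condition \emph{mentions} the points in $J^p$ and the points in triples with nonempty strings. For $E\subseteq I_\delta$, we obtain $p\res E$ by discarding all data involving points outside $E$, keeping $\eta^p$. Let $\Q_\delta\res E$ consist of the conditions mentioning only points of $E$. For any $b\in J^p$, the strings $d^p_{bu}$ determine the $d$-part of $p$, and for $u\ne b$ they are unconstrained.

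\begin{mypro}\label{facts} Let $E\subseteq I_\delta$.
\begin{enumerate}
\item $\Q_\delta$ is $\delta^+$-closed and has size $\theta$. A condition mentions at most $\nu$ points.
\item If $q\in\Q_\delta\res E$ and $q\le p\res E$, then $q$ and $p$ are compatible.
\item Suppose $|E|\le\chi$. Then $\Q_\delta\res E$ is a projection of the full-support product of its $d$-part with Cohen forcings, one at $\mu(\ell(u),s)$ for each triple $(u,v,s)$ from $E$. The $d$-part adds mutually generic Cohen subsets $d_{uv}$ of $\kappa$, where $uv$ runs over the edges of any given spanning tree on $E$.
\end{enumerate}
\end{mypro}

\begin{proof}
(1) For closure, take the union of the $d$-parts. On triples not ruled out by this union take the union of the strings, and on the others take the empty string. The counts follow from GCH.

(2) Pad the strings $d^p_{uv}$ to length $\eta^q$ and merge the two $d$-parts, using a common point $b$ if there is one. Use the $y$-strings of $q$ on triples from $E$, and those of $p$ elsewhere.

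(3) Dropping the exception for ruled-out triples gives the product order. If $q\le p$, then resetting the ruled-out strings of $q$ to those of $p$ gives an equivalent condition which extends $p$ in the product order. So the identity is a projection. When $J^p=E$, the strings on the edges of a spanning tree are unconstrained and determine the rest.
\end{proof}

Let $\Q$ be the class product of the $\Q_\delta$, with arbitrary set-sized supports. For each level $\delta$, the factor $\Q_{<\delta}$ has size at most $\delta^+$ and $\Q_{\ge\delta}$ is $\delta^+$-closed. So Easton's analysis \cite[Chapter 15]{jech} applies. The forcing theorem holds, and a generic extension $L[G]$ satisfies ZFC with $G$ as a predicate. Bounded subsets of $\delta^{++}$ lie in $L[G_{<\delta}]$, and there are no new $\chi^+$-sequences of ordinals.

The generic gives functions $d_{uv}:\kappa\to2$ for $u,v\in I_\delta$. For fixed $u$, the $d_{uv}$ with $v\ne u$ are linearly independent. For each $s\subset d_{uv}$, the generic also gives a Cohen subset $y_{uvs}$ of $\mu(\ell(u),s)$.

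\begin{mynot}
Let $\Gamma$ be the group of permutations of the points which lie in $L$, preserve levels and labels, and act trivially on all but finitely many levels. Let $\Gamma_\beta$ be the subgroup acting only on levels below $\beta$, with $\Gamma_\infty=\Gamma$. Let $\Gamma^\delta$ be the subgroup acting only on level $\delta$. To \emph{fix} a set of points means to fix it pointwise. Put
$$\hat u=\{d_{uv}:v\in I_\delta\},\qquad \hat S=\langle\hat u:u\in S\rangle,$$
$$\Orb_\beta=\{(\pi G)_{<\alpha}:\pi\in\Gamma_\beta,\ \alpha\in\mathrm{Ord}\}.$$
\end{mynot}

\begin{mydef}
A set is \emph{$\beta$-definable over} a support $S$ if it is definable in $(L[G],\in,\Orb_\beta)$ from $\hat S$ and ordinals. It \emph{has support} $S$ if it is $\infty$-definable over $S$. Let $N$ be the class of sets which hereditarily have supports.
\end{mydef}

As with ordinal definability, reflection makes these notions first order. Definitions can be regarded as members of $L$ and evaluated uniformly, and the sets $\beta$-definable over $S$ are canonically well-ordered. We treat a definition $\tau$ as a name, writing $\tau[H]$ for its value when $G$ is replaced by a generic $H$. We will use three observations freely.
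\begin{itemize}
\item If $\gamma\le\beta$, then $\Orb_\beta$ is definable from $\Orb_\gamma$. So $\beta$-definability implies $\gamma$-definability.
\item If $\tau$ is a $\beta$-definition over $S$ and $\pi\in\Gamma_\beta$, then $\tau[\pi G]$ depends only on $\pi^{-1}\res S$, and is $\beta$-definable over the support $\pi^{-1}S$.
\item Since $u\mapsto\hat u$ is injective, $\pi$ fixes $S$ exactly when $G$ and $\pi G$ give the same $\hat S$. So a $\beta$-definition over $S$ may quantify over the generics $\pi G$ with $\pi\in\Gamma_\beta$ fixing $S$.
\end{itemize}

\begin{mypro}\label{zf}
$N$ is an inner model of $\mathrm{ZF}+\mathrm{DC}_\chi$.
\end{mypro}

\begin{proof}
By the second observation, $N$ is definable from $\Orb_\infty$ alone, so each $N\cap V_\alpha$ is in $N$. Also $N$ is transitive and closed under the G\"odel operations. Hence it satisfies ZF \cite[Theorem 13.9]{jech}.

Given a $\chi$-sequence in $L[G]$ of members of $N$, choose a definition and a support for each term. The sequence of these choices lies in $L$, and the union of the supports is a support. So $N$ is closed under $\chi$-sequences, and it inherits $\mathrm{DC}_\chi$ from $L[G]$.
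\end{proof}

Let $E\subseteq I_\delta$ be in $L$ and have size at most $\chi$. Call a name or statement \emph{$(\delta,E)$-invariant} if its value is the same for $H$ and $\rho H$ whenever $H$ is generic and $\rho\in\Gamma^\delta$ fixes $E$. If $\beta>\delta$, then $\beta$-definitions over $S$ are $(\delta,S_\delta)$-invariant.

\begin{mypro}\label{restrict}
If $p$ forces a $(\delta,E)$-invariant statement, then it still does so after $p_\delta$ is replaced by $p_\delta\res E$. Consequently a set of ordinals with support $S$ lies in $L[G_{<\delta},\,G_\delta\res S_\delta,\,G_{>\delta}]$.
\end{mypro}

\begin{proof}
Let $q$ extend the weakened condition. Choose $\rho\in\Gamma^\delta$ which fixes $E$ and moves the other points mentioned by $p_\delta$ away from those mentioned by $q_\delta$. Then $\rho p$ forces the statement, and it is compatible with $q$ by \cref{facts}(2). For the last assertion, apply this to the statements $\gamma\in\tau$, where $\tau$ defines the set.
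\end{proof}

\section{A consequence of global choice for pairs}

The next two definitions are made in ZF. The parameter $\chi$ is an infinite cardinal of $L$, and \cref{levels} is interpreted in $L$. A subset of $\mu$ is \emph{fresh} if it is not in $L$ but all its proper initial segments are.

\begin{mydef}\label{stars} Fix a level $\delta$.
\begin{enumerate}
\item $D$ is the set of pairs $(\ell,d)$ with the following properties: $\ell<\delta$; $d:\kappa\to2$ has all its proper initial segments in $L$; and there is a set of ordinals $Z$ such that $L[Z]$ contains a fresh subset of $\mu(\ell,d\res\xi)$ for every $\xi<\kappa$. Put $\Delta=\mathrm{ran}(D)\cup\{0\}$.
\item A \emph{star} is a maximal infinite $A\subseteq\Delta$ with $A+A\subseteq\Delta$. Its \emph{label} is the unique $\ell$ such that $(\ell,d)\in D$ for all nonzero $d\in A$.
\item For distinct stars, $d(A,A')$ is the unique nonzero member of $A\cap A'$. Also $d(A,A)=0$. For $\xi<\kappa$, $P_\xi$ is the partition of the stars given by the equivalence relation $d(A,A')(\xi)=0$.
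\item A \emph{selector} is a function $c$ on $\kappa$ with $c(\xi)\in P_\xi$. For a star $A$, let $z_A$ be the characteristic function of $\{\xi:A\in c(\xi)\}$.
\item A sequence $\langle A_i:i<\chi\rangle$ of stars \emph{captures} $c$ if there is a bounded $w\subseteq\kappa$ such that
$$z_{A_0}\in L[w,\langle d(A_0,A_i):i<\chi\rangle].$$
Let $\Lambda(c)$ be the supremum, over all sequences capturing $c$, of the least label occurring in the sequence.
\end{enumerate}
\end{mydef}

\begin{mydef}
Let $C^*=\{\delta\in C:\mathrm{cf}^L(\delta)>\chi\}$. The formula $\psi(\chi)$ is the conjunction of the following.
\begin{enumerate}
\item[(a)] $(\chi^+)^L$ is regular.
\item[(b)] At each $\delta\in C^*$, the objects of \cref{stars} are well defined, each $P_\xi$ is a pair, and $\Lambda(c)<\delta$ for every selector $c$.
\item[(c)] Suppose $X\subseteq C^*$ is a set, $\langle c_\delta:\delta\in X\rangle$ is a sequence of selectors at the respective levels, and $\gamma\ge\chi$. Then $\{\delta\in X:\Lambda(c_\delta)\le\gamma\}$ has order type less than $(\gamma^+)^L$.
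\end{enumerate}
The sentence $\varphi$ says that $\psi(\chi)$ fails for every infinite cardinal $\chi$ of $L$.
\end{mydef}

\begin{mypro}\label{refute}
$\mathrm{ZF}+\mathrm{GC}_2\vdash\varphi$.
\end{mypro}

\begin{proof}
Assume $\psi(\chi)$. For $\delta\in C^*$, let $c_\delta$ be the selector $\xi\mapsto j(P_\xi)$, and put $f(\delta)=\Lambda(c_\delta)<\delta$.

For $\gamma\ge\chi$, the class $\{\delta:f(\delta)\le\gamma\}$ is a set. Otherwise its first $(\gamma^+)^L$ members would form a set, contrary to (c). So we can define an increasing sequence $\langle\beta_i:i<(\chi^+)^L\rangle$ of levels such that $f(\delta)\le\beta_i$ implies $\delta<\beta_{i+1}$. By (a), its supremum $\beta$ is in $C^*$. Now $f(\beta)\le\beta_i$ for some $i$, so $\beta<\beta_{i+1}$, a contradiction.
\end{proof}

We return to $N$ and fix a level $\delta$.

\begin{mypro}\label{decode}
In $N$ we have $D=\{(\ell(u),d_{uv}):u\ne v\in I_\delta\}$. The stars are the sets $\hat u$, the label of $\hat u$ is $\ell(u)$, $d(\hat u,\hat v)=d_{uv}$, and each $P_\xi$ is a pair.
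\end{mypro}

\begin{proof}
Both $d_{uv}$ and $\langle y_{uvs}:s\subset d_{uv}\rangle$ have support $\{u,v\}$. A set of ordinals coding the latter witnesses $(\ell(u),d_{uv})\in D$.

Now suppose $(\ell,d)$ is not of this form, that the proper initial segments of $d$ are in $L$, and that $Z\in N$ is a set of ordinals with support $S$. As $|S_\delta|\le\chi$, some $s=d\res\xi$ is not an initial segment of any $d_{uv}$ with $u\ne v\in S_\delta$ and $\ell(u)=\ell$. Put $\mu=\mu(\ell,s)$. A condition in $G_\delta\res S_\delta$ rules out all triples from $S_\delta$ associated with $\mu$, and below it their strings are irrelevant.

By \cref{restrict} and \cref{facts}(3), $Z$ therefore lies in an extension of $L$ by a product $\mathbb A\times\mathbb B$ with no factor at $\mu$. Here $\mathbb A$ consists of $\Q_{<\delta}$, the $d$-part on $S_\delta$, and the Cohen forcings below $\mu$, while $\mathbb B$ is $\mu$-closed. We have $|\mathbb A|\le\kappa^{+(2\cdot\iota(\ell,s)+1)}<\mu$. Every subset of $\mu$ in this extension is added by $\mathbb A$. It cannot be fresh, since one condition of $\mathbb A$ would decide unboundedly many of its initial segments. So $(\ell,d)\notin D$.

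By linear independence, the nonzero members of $\Delta$ correspond bijectively to the edges $uv$ of the complete graph on $I_\delta$. The sum of two of them is in $\Delta$ exactly when the edges meet. An infinite family of pairwise meeting edges has a common vertex. So the stars are the sets $\hat u$, all of which are in $N$, and $\hat u\cap\hat v=\{0,d_{uv}\}$. The label of $\hat u$ is unique because some $v\ne u$ has $\ell(v)=\ell(u)$. Each $P_\xi$ has at most two classes since $d_{uv}+d_{vw}=d_{uw}$, and at least two by genericity.
\end{proof}

Since there are no new $\chi$-sequences, each $\chi$-sequence of stars comes from a sequence of points in $L$. We identify the two, and write $z_u$ for $z_{\hat u}$. Note that $z_u+z_v=d_{uv}$.

\begin{mypro}\label{capture}
Let $c\in N$ be a selector at level $\delta$.
\begin{enumerate}
\item If $c$ has support $S$ and $S_\delta\ne\emptyset$, then a sequence enumerating $S_\delta$ captures $c$.
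\item Any two sequences capturing $c$ have a term in common.
\end{enumerate}
\end{mypro}

\begin{proof}
(1) Let $u$ be the first term, and put $\vec d=\langle d_{uv}:v\in S_\delta\rangle$. The function $z_u$ has support $S$. By \cref{restrict}, \cref{facts}(3) and Easton's lemma, $z_u\in L[\vec d\,][G_{<\delta}]$. Take a $\Q_{<\delta}$-name $\dot z\in L[\vec d\,]$ for it. Let $w$ be the set of $r\in\Q_{<\delta}$ which, over $L[\vec d\,]$, force no value of $\dot z$ that disagrees with $z_u$.

Then $w\in L[\vec d,z_u]\subseteq N$, and $w$ is coded by a subset of $\delta^+$. Since $G_{<\delta}\subseteq w$, we have $z_u(\xi)=i$ exactly when some $r\in w$ forces $\dot z(\xi)=i$. So $z_u\in L[w,\vec d\,]$.

(2) Suppose the sequences have disjoint ranges $E,E'$ and first terms $u,u'$. Bounded subsets of $\kappa$ lie in $L[G_{<\delta}]$, so
$$d_{uu'}=z_u+z_{u'}\in L\big[G_{<\delta},\langle d_{uv}:v\in E\rangle,\langle d_{u'v}:v\in E'\rangle\big].$$
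But $d_{uu'}$ is Cohen generic over this model by \cref{facts}(3).
\end{proof}

\begin{mypro}\label{sat}
$N\models\psi(\chi)$.
\end{mypro}

\begin{proof}
Clause (a) holds because there are no new $\chi$-sequences of ordinals.

For (b), let $c$ be a selector at $\delta\in C^*$, and take a support $S$ for $c$ which meets level $\delta$. The labels in $S_\delta$ are bounded below $\delta$. By \cref{capture}, every capturing sequence meets $S_\delta$. Hence $\Lambda(c)<\delta$.

For (c), take a support $S$ for the whole sequence. By \cref{base} we may assume that $S$ meets every level in $X$. Then $S_\delta$ captures $c_\delta$, so $\Lambda(c_\delta)\le\gamma$ implies that $S_\delta$ contains a point with label at most $\gamma$. The levels with this last property form a set in $L$ of size at most $|\gamma|$.
\end{proof}

\section{The selection principle in $N$}

Say that $p\in\Q_\delta$ \emph{separates} $E$ if $E\subseteq J^p$ and $d^p_{uv}\ne0$ for all distinct $u,v\in E$. Suppose $p$ separates $E$, that $\rho,\rho'\in\Gamma^\delta$ fix some $b\in E$, and that $\rho p$ and $\rho'p$ are compatible. Then for $u,u'\in E$,
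\begin{equation}\label{sep}
\rho u=\rho'u'\quad\text{implies}\quad u=u'.
\end{equation}
Indeed, in a common extension the string $d_{b,\rho u}$ extends both $d^p_{bu}$ and $d^p_{bu'}$.

\begin{mydef}
Let $\tau$ be $(\delta,E_1)$-invariant and let $E\subseteq E_1$. A condition $p\in\Q$ \emph{reduces $\tau$ to $E$} if it forces that $\tau[\rho\dot G]=\tau[\dot G]$ for every $\rho\in\Gamma^\delta$ which fixes $E$ and satisfies $p_\delta\res E_1\in\rho\dot G$.
\end{mydef}

This property passes to stronger conditions.

\begin{mypro}\label{meet}
Let $\tau_i$ be $(\delta,E_i)$-invariant for $i=1,2$, where $E=E_1\cap E_2$ is nonempty. If $p\Vdash\tau_1=\tau_2$ and $p_\delta$ separates $E_1$, then $p$ reduces $\tau_1$ to $E$.
\end{mypro}

\begin{proof}
By \cref{restrict} we may assume $p_\delta\in\Q_\delta\res(E_1\cup E_2)$. Fix $b\in E$. Let $H\ni p$ be generic, and let $\rho\in\Gamma^\delta$ fix $E$ and satisfy $p_\delta\res E_1\in\rho H$. So $H_\delta$ contains both $p_\delta\res E_1$ and $\rho^{-1}(p_\delta\res E_1)$.

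We claim there is a label-preserving injection $h\in L$ of $E_2\setminus E_1$ into the complement of $E_1\cup\rho^{-1}E_1$ such that $H_\delta$ contains the images of $p_\delta$ under both of the maps
$$(\mathrm{id}\res E_1)\cup h\qquad\text{and}\qquad(\rho^{-1}\res E_1)\cup h.$$
This is a density argument. Given $q\in\Q_\delta$ below the two conditions just named, let $h$ take values not mentioned by $q$. Add these values to $J^q$, letting $d_{b,h(v)}$ extend $d^{p_\delta}_{bv}$ where that is defined. Then copy, along both maps, the $y$-strings of $p_\delta$ on triples that involve $E_2\setminus E_1$. By \eqref{sep}, no triple receives two different strings. The result extends $q$ and both images.

Extend the two maps to $\sigma_0,\sigma_1\in\Gamma^\delta$. They agree on $E_2$, and $p$ belongs to both $\sigma_0^{-1}H$ and $\sigma_1^{-1}H$. Hence
$$\tau_1[H]=\tau_1[\sigma_0^{-1}H]=\tau_2[\sigma_0^{-1}H]=\tau_2[\sigma_1^{-1}H]=\tau_1[\sigma_1^{-1}H]=\tau_1[\rho H].\qedhere$$
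\end{proof}

Fix $\alpha$, and a support $R$ which meets exactly the levels below $\alpha$. Let $\tau$ be an $\infty$-definition over a support $S\supseteq R$ contained in those levels. For $r\in\Q_{<\alpha}$, put
$$W(\tau,r)=\{\tau[\pi G]:\pi\in\Gamma\text{ fixes }R\text{ and }r\in\pi G\}.$$
These sets are $\infty$-definable over $R$, uniformly in $\tau$ and $r$.

\begin{mypro}\label{isolate}
For every support $S'\supseteq S$, there is $r\in G_{<\alpha}$ such that $\tau[G]$ is the only member of $W(\tau,r)$ with support $S'$.
\end{mypro}

\begin{proof}
For a level $\delta<\alpha$ and $\lambda\in\Gamma_\delta$, put $\tau^\lambda[H]=\tau[\lambda H]$. This name is $(\delta,S_\delta)$-invariant. We claim that densely many $q\in\Q$ satisfy the following at each level $\delta<\alpha$.
\begin{enumerate}
\item[(i)] $q_\delta$ separates $S'_\delta$.
\item[(ii)] For all $\lambda\in\Gamma_\delta$, $E\subseteq S_\delta$ and $t\in\Q_{<\delta}$: if $(t,q')$ reduces $\tau^\lambda$ to $E$ for some $q'\le q_{\ge\delta}$, then so does $(t,q_{\ge\delta})$.
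\end{enumerate}
First arrange (i). Then go through the levels $\delta<\alpha$ in increasing order. At stage $\delta$, go through the at most $\delta^+$ choices of $(\lambda,E,t)$, and extend $q_{\ge\delta}$ to a suitable $q'$ whenever there is one. A level $\delta'$ is changed only at stages $\delta\le\delta'$, hence fewer than $(\delta')^{++}$ times. So lower bounds exist throughout, which proves the claim.

Take such a $q\in G$ and let $r=q_{<\alpha}$. Suppose $x=\tau[\pi G]\in W(\tau,r)$ has support $S'$, where $\pi$ fixes $R$ and $r\in\pi G$. We may assume $\pi\in\Gamma_\alpha$, so that $q\in\pi G$. We prove $x=\tau[G]$ by induction on the number of levels moved by $\pi$.

Let $\delta$ be the highest such level, and write $\pi=\lambda\rho$ with $\lambda\in\Gamma_\delta$ and $\rho\in\Gamma^\delta$. Then $q$ belongs to both $\lambda G$ and $\rho G$. We have $x=\tau^\lambda[\rho G]$. Since $x$ has support $S'$, we also have $x=\tau'[\rho G]$ for some $(\delta,\rho S'_\delta)$-invariant $\tau'$. Put $E=S_\delta\cap\rho S'_\delta$. This set contains $R_\delta$, and $\rho$ fixes it by (i) and \eqref{sep}.

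Choose $p\in\rho G$ below $q$ forcing $\tau^\lambda=\tau'$. By \cref{meet}, $p$ reduces $\tau^\lambda$ to $E$. By (ii), so does $(p_{<\delta},q_{\ge\delta})$, and this condition belongs to $G$. As $q_\delta\in\rho G$, we get
$$x=\tau^\lambda[\rho G]=\tau^\lambda[G]=\tau[\lambda G].$$
The induction hypothesis applies to $\lambda$.
\end{proof}

\begin{mypro}\label{kw}
$N\models\mathrm{KW}+\mathrm{AC}_{\mathrm{wo}}$.
\end{mypro}

\begin{proof}
Given $X\in N$, choose $\alpha$ so that every member of $X$ has a support below level $\alpha$, and choose $R$ by \cref{base}. By \cref{isolate}, for any distinct $x,x'\in X$ some $W(\tau,r)$ contains $x$ and omits $x'$. By Replacement, a sequence $\langle(\tau_i,r_i):i<\gamma\rangle\in L$ includes all the pairs needed. Then
$$x\mapsto\{i<\gamma:x\in W(\tau_i,r_i)\}$$
injects $X$ into $\mathcal P(\gamma)$. This map is definable from $\Orb_\infty$, $X$, $\hat R$ and ordinals, so it is in $N$.

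Next let $\mathcal X\in N$ be a family of nonempty sets, each well-orderable in $N$. Choose $\alpha$ and $R$ as above for $\bigcup\mathcal X$. For $X\in\mathcal X$, a support for a well-order of $X$ is a support for every member of $X$. So by \cref{isolate}, some $W(\tau,r)$ meets $X$ in exactly one element. Taking the $L$-least such $(\tau,r)$ for each $X$ defines a choice function in $N$.
\end{proof}

\section{The prime ideal theorem in $N$}

We make an ultrafilter symmetric one level at a time. The following observation handles the levels that are too high to matter.

\begin{mypro}\label{upgrade}
If $Z\in L[G_{<\beta}]$ is $\beta$-definable over $S$, then $Z$ has support $S$.
\end{mypro}

\begin{proof}
Take a $\beta$-definition $\tau$ of $Z$ over $S$, a $\Q_{<\beta}$-name $\dot Z$ for $Z$, and $p\in G$ forcing $\dot Z=\tau$. Suppose $\pi\in\Gamma$ fixes $S$ and $p_{<\beta}\in\pi G$. Let $\pi'\in\Gamma_\beta$ be the part of $\pi$ below $\beta$. Then $p\in\pi'G$, so $\dot Z[\pi G]=\dot Z[\pi'G]=\tau[\pi'G]=Z$. Thus $Z$ is the common value of $\dot Z$ at all these generics $\pi G$, which is an $\infty$-definition over $S$.
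\end{proof}

\begin{mypro}\label{ultra}
For every ordinal $\beta$, the following is forced. Suppose that the support $R$ meets every level below $\beta$, that $B$ is a nontrivial Boolean algebra which is $\beta$-definable over $R$, and that each member of $B$ is $\beta$-definable over some support. Then $B$ has an ultrafilter which is $\beta$-definable over $R$.
\end{mypro}

\begin{proof}
We use induction on $\beta$. If there is no level below $\beta$, then $G$ is definable from $\Orb_\beta$, so every set is $\beta$-definable. Since only $C\cap\beta$ matters, two cases remain.

\medskip
\noindent\emph{Limit case: $\beta$ is a limit point of $C$.} Let $\zeta=\mathrm{cf}(\beta)<\beta$. Choose an increasing cofinal sequence $\langle\beta_i:i<\zeta\rangle\in L$ of levels below $\beta$, with $\beta_0$ so large that $\mathcal P(\mathcal P(\zeta))^{L[G]}\subseteq L[G_{<\beta_0}]$. By induction, there is a least ultrafilter $U_i$ on $B$ which is $\beta_i$-definable over $R$. The sequence $\langle U_i:i<\zeta\rangle$ is $\beta_0$-definable over $R$.

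Let $\mathcal A$ be the algebra of all subsets of $\zeta$ which are $\beta_0$-definable over some support. For $e\in B$, it contains $A_e=\{i:e\in U_i\}$. Apply the induction hypothesis at $\beta_0$ to $\mathcal A$ modulo bounded sets. We get an ultrafilter $\mathcal D$ on $\mathcal A$ which contains the tails of $\zeta$ and is $\beta_0$-definable over $R$. By \cref{upgrade}, $\mathcal D$ has support $R$.

Now $U=\{e:A_e\in\mathcal D\}$ is an ultrafilter on $B$. If $\pi\in\Gamma_\beta$ fixes $R$, then $\pi\in\Gamma_{\beta_i}$ for all large $i$, and for those $i$ we have $U_i[\pi G]=U_i$. So $e\in U$ exactly when, for some such $\pi$, the set $\{i:e\in U_i[\pi G]\}$ agrees on a tail with a member of $\mathcal D$. This is a $\beta$-definition over $R$.

\medskip
\noindent\emph{Successor case: $\beta=\delta+1$ for a level $\delta$.} Fix $b\in R_\delta$. Running through the canonical well-order, we obtain a proper ideal $\I$ of $B$ which is $\beta$-definable over $R$ and maximal among such ideals. It suffices to show that $\I$ is prime.

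Suppose instead that $\tau$ is a $\beta$-definition, over a support $S\supseteq R$, of a member of $B$ with $\tau[G],\neg\tau[G]\notin\I$. Regard $B$ and $\I$ as names, through their definitions. Let $p$ force everything assumed about $B$, $\I$ and $\tau$. By \cref{restrict} we may take $p_\delta\in\Q_\delta\res S_\delta$, and we may assume that $p_\delta$ separates $S_\delta$. Let $\mathcal Q$ be the class of $q\le p$ with $q_\delta\in\Q_\delta\res S_\delta$.

By the induction hypothesis for $B/\I$, there is a least ultrafilter on $B$ which is disjoint from $\I$ and $\delta$-definable over $R$. Let $U$ be the name given by this description. Then
\begin{equation}\label{uinv}
U[\lambda H]=U[H]\quad\text{for all }\lambda\in\Gamma_\delta\text{ fixing }R.
\end{equation}

Put $X=S_\delta\setminus R$, and let $\mathcal X=\{X_1,\dots,X_n\}$ be a finite partition of $X$. A finite nonempty family $\pi_1,\dots,\pi_m\in\Gamma_\beta$, each fixing $R$, \emph{respects} $\mathcal X$ if any two of the $\pi_i^{-1}$ agree either everywhere or nowhere on each $X_k$. Call $q\in\mathcal Q$ \emph{good for} $\mathcal X$ if there is $\tau^*\in\{\tau,\neg\tau\}$ such that, for every family respecting $\mathcal X$, no common extension of $\pi_1^{-1}q,\dots,\pi_m^{-1}q$ forces
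\begin{equation}\label{bad}
\tau^*[\pi_1\dot G]\wedge\dots\wedge\tau^*[\pi_m\dot G]\in\I.
\end{equation}
Goodness passes to stronger conditions in $\mathcal Q$.

\medskip
\noindent\textbf{Claim.} \emph{Every $q_0\in\mathcal Q$ has an extension in $\mathcal Q$ which is good for $\mathcal X$.}
\medskip

We first finish the proof from the Claim. There are at most $2^\chi=\chi^+$ finite partitions of $X$, and $\Q$ is $\chi^+$-closed. So some $q\in\mathcal Q$ is good for all of them. Let $H\ni q$ be generic, and let $\tau^*\in\{\tau,\neg\tau\}$. In $L[H]$, consider the ideal generated by $\I$ and
$$\{\neg\tau^*[\pi H]:\pi\in\Gamma_\beta\text{ fixes }R\text{ and }q\in\pi H\}.$$
It is $\beta$-definable over $R$ and properly contains $\I$, so it contains $1$. Hence there is a finite family of such $\pi_i$ for which some condition in $H$ extends every $\pi_i^{-1}q$ and forces \eqref{bad}. We get one family for $\tau$ and one for $\neg\tau$. Some finite partition of $X$ is respected by each of the two, and $q$ is not good for it. This is a contradiction.

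\medskip
\noindent\emph{Proof of the Claim.} Work in $L$. Fix an injection $(u,\gamma)\mapsto u^\gamma$ from $X\times\theta$ into $I_\delta\setminus S_\delta$ with $\ell(u^\gamma)=\ell(u)$. For each increasing tuple $a=(a_1,\dots,a_n)$ from $\theta$, choose $\rho_a\in\Gamma^\delta$ which fixes $R$ and sends each $u\in X_k$ to $u^{a_k}$. Put $\tau_a[H]=\tau[\rho_a^{-1}H]$, and choose $p^a\le\rho_aq_0$ deciding whether $\tau_a\in U$. Since $\Q_{>\delta}$ is $\theta$-closed, we can make these choices successively and arrange that $p^a_{>\delta}$ does not depend on $a$.

Let $e^a$ enumerate without repetition the points mentioned by $p^a_\delta$. The \emph{shape} of $a$ consists of the decision made by $p^a$, the condition $p^a_{<\delta}$, the labels of the points $e^a(i)$, the index of $\rho_au$ in $e^a$ for each $u\in S_\delta$, and the pullback of $p^a_\delta$ along $e^a$. There are at most $2^\nu$ shapes.

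Color each increasing tuple of length at most $2n$ by the shapes of its subtuples $a$ of length $n$, together with the list of coincidences $e^a(i)=e^{a'}(i')$ among these subtuples. Since $\theta>\beth_\omega(\nu)$, the Erd\H{o}s--Rado theorem gives an uncountable set which is homogeneous for each length. Take $n$ consecutive blocks of order type $\omega$ in this set, and remove the least element of each, obtaining $K_1<\dots<K_n$.

For $a,a'\in\prod_kK_k$ we have
\begin{equation}\label{delta}
e^a(i)=e^{a'}(i')\quad\text{implies}\quad i=i'.
\end{equation}
To see this, choose $a''_k$ in the $k$th block above, equal to, or below $a'_k$, according as $a'_k$ is above, equal to, or below $a_k$. The pairs $(a,a')$, $(a,a'')$ and $(a',a'')$ have the same order pattern. So homogeneity gives $e^{a'}(i)=e^{a''}(i')=e^a(i)=e^{a'}(i')$, whence $i=i'$.

All $a\in\prod_kK_k$ have the same shape. Define $q$ to agree with the $p^a$ off level $\delta$, and put $q_\delta=(\rho_a^{-1}p^a_\delta)\res S_\delta$. This does not depend on $a$, and it gives $q\le q_0$ in $\mathcal Q$. Let $\tau^*$ be whichever of $\tau,\neg\tau$ has $p^a\Vdash\tau^*_a\in U$. We show that $\tau^*$ witnesses that $q$ is good for $\mathcal X$.

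Suppose that $\pi_1,\dots,\pi_m$ respects $\mathcal X$, and that $q^*$ extends every $\pi_i^{-1}q$ and forces \eqref{bad}. Put $E=\bigcup_i\pi_i^{-1}S_\delta$. By \cref{restrict} we may assume $q^*_\delta\in\Q_\delta\res E$.

Choose $a^i\in\prod_kK_k$ so that $a^i_k=a^{i'}_k$ exactly when $\pi_i^{-1}$ and $\pi_{i'}^{-1}$ agree on $X_k$. By \eqref{sep}, the assignment $\pi_i^{-1}u\mapsto\rho_{a^i}u$, for $u\in S_\delta$, is well defined and injective. Extend it to some $\sigma\in\Gamma^\delta$, which fixes $R$. Replace $q^*$ by $\sigma q^*$, $E$ by $\sigma E$, and each $\pi_i$ by $\pi_i\sigma^{-1}$. Our assumptions are preserved, and now $\pi_i^{-1}$ agrees with $\rho_{a^i}$ on $S_\delta$.

By \eqref{delta} and equality of shapes, the conditions $p^{a^i}_\delta$ agree wherever they overlap. They have the same $\eta$, and all have $b$ in their sets $J$. So their strings $d_{bu}$ and their $y$-strings together define a common extension $p^*\in\Q_\delta$. By \eqref{delta} again, the only points of $E$ mentioned by $p^{a^i}_\delta$ are those of $\rho_{a^i}S_\delta$, and there it equals $\rho_{a^i}q_\delta$. Since $q^*_\delta$ extends each $\rho_{a^i}q_\delta$, it extends $p^*\res E$. By \cref{facts}(2), there is a generic $H$ containing both $q^*$ and $p^*$.

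Let $\lambda_i\in\Gamma_\delta$ be the part of $\pi_i$ below level $\delta$. Since $q\in\pi_iH$ and $p^*\in H$, we have $p^{a^i}\in\lambda_iH$. Therefore, by \eqref{uinv},
$$\tau^*[\pi_iH]=\tau^*_{a^i}[\lambda_iH]\in U[\lambda_iH]=U[H].$$
The meet of these elements thus lies in $U[H]$. By \eqref{bad} it also lies in $\I[H]$, which is disjoint from $U[H]$. This contradiction proves the Claim.
\end{proof}

\begin{mypro}\label{bpi}
$N\models\mathrm{BPI}$.
\end{mypro}

\begin{proof}
Let $B\in N$ be a nontrivial Boolean algebra. Choose $\beta$ with $\mathcal P(B)^{L[G]}\subseteq L[G_{<\beta}]$. By \cref{base}, $B$ has a support $R$ meeting every level below $\beta$. \cref{ultra} gives an ultrafilter on $B$ which is $\beta$-definable over $R$. By \cref{upgrade} it has support $R$, so it belongs to $N$.
\end{proof}

Propositions \ref{zf}, \ref{sat}, \ref{kw} and \ref{bpi} prove \cref{model}. Taking $\chi=\omega$ and adding \cref{refute} gives \cref{main}, and hence \cref{all}.

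\end{document}
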